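# A short proof that most abelian varieties are not quotients of low-dimensional Jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a family of principally polarized abelian varieties of dimension less than $2g$. Tsimerman proved that if the generic complex abelian variety of dimension $g$ is not a quotient of a member of $V$, then neither are most of those defined over $\overline{\mathbb Q}$. We give a shorter proof, with a power-saving bound for the exceptions. It does not invoke the Ax–Schanuel theorem, the geometric Zilber–Pink theorem or an adelic open image theorem, and it needs no induction on $V$.

## 1. The theorem

Fix integers $g\le n<2g$ and put $d=g(g+1)/2$. Let $\mathcal A_n$ be the moduli space of principally polarized abelian varieties (ppavs) of dimension $n$. Let $V\subset\mathcal A_{n,\mathbb C}$ be a locally closed subvariety, and let $k\subset\mathbb C$ be a finitely generated field of definition.

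Call a $g$-dimensional ppav $A$ a *$V$-quotient* if it is a quotient of some $B\in V(\mathbb C)$, ignoring polarizations. Equivalently, there is a homomorphism $A\to B$ with finite kernel. We assume throughout:

> $(*)$ The points of $\mathcal A_g(\mathbb C)$ that are generic over $k$ are not $V$-quotients.

Let $\phi$ be a quasi-finite morphism over $\mathbb Q$ from a dense open subset of $\mathcal A_g$ to $\mathbb P^d$. Let $S(T)$ be the set of $A\in\mathcal A_g(\overline{\mathbb Q})$ for which $\phi(A)$ is a rational point of height at most $T$.

**Theorem 1.** *As $T\to\infty$, the set $S(T)$ has $\gg T^{d+1}$ elements, of which only $O(T^{d+1/2}\log T)$ are $V$-quotients. In particular, some $g$-dimensional abelian variety over $\overline{\mathbb Q}$ is not a quotient of any member of $V$.*

The application to Jacobians is in §6.

### Previous results

For $n=g$, Chai and Oort [CO] proved existence assuming the André–Oort conjecture, and Tsimerman [T1] proved it unconditionally. Masser and Zannier [MZ] obtained quantitative results by combining point counting with isogeny estimates.

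For all $n<2g$, the theorem is due to Tsimerman [T2, Theorems 2 and 8], with $o(T^{d+1})$ exceptions. To my knowledge his is the only previous proof in this range. It combines point counting with Zywina's uniform adelic open image theorem [Z], Orr's height bound [O], Ax–Schanuel [MPT] and geometric Zilber–Pink [BKU], in a double induction on $n$ and $V$.

### What is new

We keep the Pila–Zannier strategy and Tsimerman's idea of conjugating the subvariety $A'\subset B$ isogenous to $A$. There are two main simplifications.

1. **We count the varieties $A'$, not the points $B$.** Proposition 3 shows that $A'$ is constant along each piece produced by the Pila–Wilkie theorem. It holds for every $V$ satisfying $(*)$, so there is no exceptional locus to remove. This eliminates geometric Zilber–Pink and both inductions. The only transcendence argument left is Lemma 2, proved in full by adapting the differential method of [BCFN].

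2. **We never choose an isogeny $A\times C\to B$.** A subspace of dimension $2g>n$ in a symplectic space of dimension $2n$ cannot be isotropic. Hence the polarization induced on $A'$ is indivisible. Together with the isogeny estimate, this replaces the large Galois orbits theorem of [T2, §3].

The power saving comes at no extra cost.

## 2. Notation and standard tools

Let $\mathbb H_n$ be Siegel space and $\mathcal F_n$ the Siegel fundamental domain. For $\tau\in\mathbb H_n$ put
$$F_\tau=\{(\tau b,b):b\in\mathbb C^n\},\qquad B_\tau=\mathbb C^{2n}/(F_\tau+\mathbb Z^{2n}).$$
This gives a Hodge structure on $\mathbb Q^{2n}$, polarized by the standard symplectic form $E$. Write $\mathrm{Hg}(\tau)\subset\mathrm{Sp}_{2n}$ for its Hodge group. Let $\widetilde V\subset\mathbb H_n$ be the preimage of $V$.

For $x\in\mathbb H_g$, homomorphisms $B_x\to B_\tau$ are the integer $2n\times2g$ matrices $f$ with $fF_x\subset F_\tau$. We say that $f$ has *multiplier* $m\ge1$ if $E(fu,fv)=mE(u,v)$. We call $B_x$ *Hodge generic* if $\mathrm{Hg}(x)=\mathrm{Sp}_{2g}$. In that case $\mathrm{End}(B_x)=\mathbb Z$, so every nonzero $f$ has an integer multiplier.

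We use three standard results, together with Hilbert irreducibility in §5.

**(I) Isogeny estimate** ([MW]; [GR, Théorème 1.4]). Let $A,A'$ be $g$-dimensional abelian varieties, defined and isogenous over a number field $L$. Let $h_A$ be the maximum of $1$ and the stable Faltings height of $A$. There is an isogeny $A\to A'$ of degree $\ll_g([L:\mathbb Q]h_A)^\kappa$, where $\kappa=\kappa(g)>0$.

**(II) Point counting.** "Definable" refers to the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$, which has analytic cell decomposition [DM]. The map $\mathcal F_n\to\mathcal A_n(\mathbb C)$ is definable [PS].

Call a connected real-analytic submanifold of $\mathbb R^N$ a *block* if its Zariski closure has the same dimension. Let $(X_t)$ be a definable family and $\varepsilon>0$. Then the integer points of $X_t$ of size at most $T$ lie in $O(T^\varepsilon)$ blocks contained in $X_t$, uniformly in $t$ ([PW]; [P, Theorem 3.6]).

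(The blocks in [P] need not be analytic, but they belong to finitely many definable families. Apply that theorem with $\varepsilon/2$ and cut these families into analytic cells. Cells of full dimension in their block are blocks in our sense. The others form families of smaller fibre dimension, which are handled by induction with exponent $\varepsilon/2$.)

**(III) Monodromy** ([D1, §§4.1–4.2]; [A, Theorem 1]). Let $\Gamma\subset\mathrm{Sp}_{2n}(\mathbb Z)$ be the level-three congruence subgroup, and let $\pi:\mathbb H_n\to\Gamma\backslash\mathbb H_n$ be the covering map. Let $Y\subset\Gamma\backslash\mathbb H_n$ be an irreducible closed subvariety and $\widetilde Y$ an irreducible analytic component of $\pi^{-1}(Y)$. The stabilizer of $\widetilde Y$ in $\Gamma$ is the monodromy group of the smooth locus $Y^{\rm sm}$. Let $H$ be the identity component of its Zariski closure. Then:

- **(a)** $H$ is semisimple and is normalized by $\mathrm{Hg}(\tau)$ for every $\tau\in\widetilde Y$.
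- **(b)** The $H$-invariants in $\mathbb Q^{2n}$ and in $\mathrm{End}(\mathbb Q^{2n})$ are Hodge substructures, with Hodge structure independent of $\tau\in\widetilde Y$.

These statements are usually given over $Y^{\rm sm}$. They extend to all of $\widetilde Y$ by continuity.

## 3. Rigidity

Fix $x\in\mathbb H_g$ and a block $D$ of real $2n\times2g$ matrices. Let $M=D\times(0,1)^r$, with projection $f:M\to D$. Suppose that $\tau:M\to\widetilde V$ is real-analytic and
$$f(s)F_x\subset F_{\tau(s)}\qquad(s\in M).\tag{1}$$

Under an analytic map from $M$, the preimage of a closed analytic set is either $M$ or nowhere dense. So the Zariski closure $Y$ of $\pi\tau(M)$ is irreducible. By Baire's theorem, $\tau(M)$ lies in one component $\widetilde Y$ of $\pi^{-1}(Y)$. Let $H$ be as in (III), with Lie algebra $\mathfrak h$.

**Lemma 2.** *For a dense set of $s\in M$ the following holds. For every $\eta\in H(\mathbb C)$ sufficiently close to $1$, there is $\tau'\in\widetilde Y\cap\widetilde V$ with $\eta f(s)F_x\subset F_{\tau'}$.*

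*Proof.* Let
$$P=\Gamma\backslash\bigl(\mathbb H_n\times\mathrm{GL}_{2n}(\mathbb C)\bigr),\qquad\gamma(\tau,\mu)=(\gamma\tau,\gamma\mu).$$
This is the algebraic variety of frames in the de Rham homology of the universal abelian scheme. The Hodge filtration and the Gauss–Manin connection are algebraic [KO]. In other words, the subspace $\mu^{-1}F_\tau$ and the matrix-valued form $\omega=\mu^{-1}d\mu$ are algebraic on $P$.

Let $Z\subset P\times\mathrm{Mat}_{2n\times2g}(\mathbb C)$ be the Zariski closure of the points
$$\iota(s)=([\tau(s),1],f(s)).$$
It is irreducible, and the image of any nonempty open subset of $M$ is Zariski dense in it. By (1), the algebraic condition
$$\mu fF_x\subset F_\tau\tag{2}$$
holds on $Z$.

Let $\overline D$ be the complex Zariski closure of $D$. Choose a smooth dense Zariski-open set $Z^\circ\subset Z$ that lies over $Y^{\rm sm}$, over $V$ and over $\overline D^{\rm sm}$, and on which $\omega:TZ^\circ\to\mathfrak{gl}_{2n}$ has constant rank. Fix any $s$ with $z=\iota(s)\in Z^\circ$. Such $s$ are dense in $M$. Near $z$, use the branch of $(\tau,\mu)$ through $(\tau(s),1)$.

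*The image of $\omega$ is a fixed Lie algebra.* By the constant rank theorem, $\mu$ maps a neighbourhood of $z$ in $Z^\circ$ submersively onto a submanifold of $\mathrm{GL}_{2n}(\mathbb C)$. Let $\mathfrak k$ be its tangent space at $1$. For $s'$ near $s$ we have $\mu(\iota(s'))=1$, so the image of $\omega$ at $\iota(s')$ is $\mathfrak k$. These points are Zariski dense and $\omega$ is algebraic. Hence its image is $\mathfrak k$ at every point of $Z^\circ$. The identity $d\omega=-\omega\wedge\omega$ then shows that $\mathfrak k$ is a Lie algebra. Let $K$ be the corresponding connected Lie subgroup.

*This Lie algebra contains $\mathfrak h$.* Along a path in $Z^\circ$ starting at $z$, the equation $d\mu=\mu\omega$ keeps $\mu$ in $K$. So $K$ contains the monodromy group of $Z^\circ$. That group has finite index in the monodromy group of $Y^{\rm sm}$, because $Z^\circ\to Y^{\rm sm}$ is dominant. Thus the Zariski closure of $K$ contains $H$. A linear Lie algebra and its algebraic hull have the same derived algebra [B, Corollary 7.9]. By (III)(a), $\mathfrak h=[\mathfrak h,\mathfrak h]\subset\mathfrak k$.

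*We can move $\mu$ while fixing $f$.* The kernel of $d\mu$ on $T_zZ$ is a complex subspace containing $d\iota(T_sM)$. Therefore $df$ maps it onto $T_{f(s)}D\otimes\mathbb C$, which equals $T_{f(s)}\overline D$ because $D$ is a block. So $(\mu,f)$ is a submersion to $K\times\overline D$ at $z$. Its image contains $(\eta,f(s))$ for all $\eta\in H(\mathbb C)$ near $1$. Now apply (2). ∎

**Proposition 3.** *Suppose that $B_x$ is Hodge generic and that $f(s_0)$ is rational of rank $2g$. Then $U=f(s_0)\mathbb Q^{2g}$ is a Hodge substructure at every $\tau(s)$, and its Hodge structure is independent of $s$.*

*Proof.* By (III)(b), it suffices to show that $H$ fixes $U$ pointwise. Suppose it does not. Put $\tau_0=\tau(s_0)$. At $\tau_0$, the space $U$ is a Hodge substructure, so $E$ is nondegenerate on it. We let the symplectic group of a nondegenerate subspace act trivially on its orthogonal complement.

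*Step 1: there is an $H$-stable Hodge substructure $W\supset U$ at $\tau_0$ with $\mathrm{Sp}(W)\subset H$.* This is a variant of the computation in [T2, §4].

The group $\mathrm{Hg}(\tau_0)\subset\mathrm{Sp}(U)\times\mathrm{Sp}(U^\perp)$ surjects onto the first factor. Since $\dim U^\perp<\dim U$, its second projection has a kernel of positive dimension. That kernel is normal in $\mathrm{Sp}(U)$, so it equals $\mathrm{Sp}(U)$. By (III)(a), $\mathrm{Sp}(U)$ normalizes $\mathfrak h$.

Identify $\mathfrak{sp}_{2n}$ with $\mathrm{Sym}^2\mathbb Q^{2n}$ by $(uv)(w)=E(u,w)v+E(v,w)u$. Its isotypic components under $\mathrm{Sp}(U)$ are $\mathrm{Sym}^2U$, $U\otimes U^\perp$ and $\mathrm{Sym}^2U^\perp$. Hence
$$\mathfrak h=\mathfrak a\oplus(U\otimes N)\oplus\mathfrak b,$$
where $\mathfrak a$ is $0$ or $\mathrm{Sym}^2U$, $N\subset U^\perp$, and $\mathfrak b\subset\mathrm{Sym}^2U^\perp$.

Put $W=U+\mathfrak hU=U\oplus N$. It is stable under $\mathrm{Hg}(\tau_0)$, so it is a Hodge substructure and $E$ is nondegenerate on $N$. For $X\in\mathfrak b$, $u,u'\in U$ and $v,v'\in N$, we have
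$$[X,uv]=u(Xv),\qquad[uv,u'v']=E(u,u')\,vv'+E(v,v')\,uu'.$$
The first formula gives $\mathfrak bN\subset N$, so $W$ is $H$-stable. If $N\ne0$, the second gives $\mathrm{Sym}^2N\subset\mathfrak b$ and $\mathfrak a\ne0$. If $N=0$, then $\mathfrak a\neq0$ because $H$ does not fix $U$ pointwise. In both cases $\mathrm{Sym}^2W\subset\mathfrak h$.

*Step 2: this contradicts $(*)$.* The orthogonal projector $p$ onto $W$ commutes with $H$ and is a Hodge endomorphism at $\tau_0$. By (III)(b), it preserves $F_{\tau'}$ for every $\tau'\in\widetilde Y$.

Choose $s$ as in Lemma 2, so close to $s_0$ that $j=pf(s)$ is injective. Since $jF_x\subset F_{\tau(s)}$, the space $U_1=j\mathbb R^{2g}\subset W_{\mathbb R}$ is symplectic, and $jF_x$ is a point of its Siegel space.

The group $\mathrm{Sp}(W_{\mathbb R})$ acts transitively on the symplectic subspaces of dimension $2g$, and the rational ones are dense. So there is $\eta_1\in\mathrm{Sp}(W_{\mathbb R})$, as close to $1$ as we wish, such that $U_2=\eta_1U_1$ is rational.

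For $\eta_2\in\mathrm{Sp}(U_2)$ near $1$, apply Lemma 2 to $\eta_2\eta_1$ and then apply $p$. We obtain $\tau'\in\widetilde V$ with
$$\eta_2\eta_1jF_x\subset F_{\tau'}.$$
Thus $U_2$ defines an abelian subvariety of $B_{\tau'}$, with Hodge filtration $\eta_2\eta_1jF_x$. As $\eta_2$ varies, these filtrations fill an open subset of the Siegel space of $U_2$. Choosing a rational symplectic basis of $U_2$, we obtain a nonempty Euclidean open subset of $\mathcal A_g(\mathbb C)$ consisting of $V$-quotients. Such a set contains points generic over $k$, contrary to $(*)$. ∎

## 4. Counting the images of $A$

We need an elementary height bound, of the kind studied in [O].

**Lemma 4.** *Let $x\in\mathcal F_g$ and $\tau\in\mathcal F_n$. A homomorphism $f:B_x\to B_\tau$ of multiplier $m$ has entries $O_n(m)$.*

*Proof.* Reduction theory gives $\operatorname{Im}\tau=R^t\Delta R$, where $R$ is bounded and upper unitriangular, and $\Delta=\mathrm{diag}(\delta_i)$ with $1\ll\delta_1\ll\dots\ll\delta_n$. The metric defined by the polarization is
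$$|(a,b)|^2=\|\Delta^{-1/2}R^{-t}(a-(\operatorname{Re}\tau)b)\|^2+\|\Delta^{1/2}Rb\|^2.$$
Let $w_1,\dots,w_{2n}$ be the standard basis in the order $e_n,\dots,e_1,e_{n+1},\dots,e_{2n}$. Its Gram–Schmidt vectors $w_j^*$ have squared lengths $\delta_n^{-1},\dots,\delta_1^{-1},\delta_1,\dots,\delta_n$, and the unitriangular change of basis is bounded. Hence
$$|w_l^*|\le|w_l|\ll|w_j^*|\qquad(l\le j).$$
Define $v_i,v_i^*$ in the same way for $B_x$. It suffices to bound the entries $c_{ji}$ of $f$ in the Gram–Schmidt bases. Since $f$ multiplies lengths by $\sqrt m$,
$$|c_{ji}|\le\sqrt m\,|v_i^*|/|w_j^*|.$$

As $f$ is complex-linear, its Euclidean adjoint $f'$ is also its adjoint for $E$. So $f'$ is integral, and its norm is $\sqrt m$. If $c_{ji}\ne0$, then $\langle v_i^*,f'w_l\rangle\ne0$ for some $l\le j$. The last nonzero coordinate of the lattice vector $f'w_l$ then has index $i'\ge i$. Consequently
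$$|v_i^*|\ll|v_{i'}^*|\le|f'w_l|\le\sqrt m\,|w_l|\ll\sqrt m\,|w_j^*|,$$
and $c_{ji}=O(m)$. ∎

**Proposition 5.** *Let $A$ be Hodge generic of dimension $g$, and let $\varepsilon>0$. Consider all homomorphisms $f:A\to B$ of multiplier $m$, with $B\in V(\mathbb C)$. Their images fall into $O(m^\varepsilon)$ isomorphism classes, uniformly in $A$.*

*Proof.* Decompose the definable set
$$\mathcal X=\{(x,f,\tau)\in\mathcal F_g\times\mathrm{Mat}_{2n\times2g}(\mathbb R)\times(\mathcal F_n\cap\widetilde V):fF_x\subset F_\tau\}$$
into finitely many analytic cells. Each cell $C$ projects to a cell $C'$ in the coordinates $(x,f)$, and is analytically isomorphic over $C'$ to $C'\times(0,1)^r$ for some $r$.

Write $A=B_x$ with $x\in\mathcal F_g$. By Lemma 4, each homomorphism in question gives a point $(x,f,\tau)$ of some cell $C$, with $f$ integral of size $O(m)$. By (II), these $f$ lie in $O(m^\varepsilon)$ blocks $D\subset C'_x$. The part of $C$ above $\{x\}\times D$ is a manifold $M$ as in §3.

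Suppose two of our homomorphisms give points $s_0,s_1$ of the same $M$. By Proposition 3, both $f(s_0)\mathbb Q^{2g}$ and $f(s_1)\mathbb Q^{2g}$ are simple Hodge substructures at $\tau(s_1)$. They intersect nontrivially because $4g>2n$, so they are the same space $U$. Both images therefore have lattice $U\cap\mathbb Z^{2n}$, and by Proposition 3 they have the same complex structure. So each $M$ contributes at most one isomorphism class. ∎

## 5. Proof of Theorem 1

**Proposition 6.** *Let $A$ be a Hodge generic $V$-quotient defined over a number field $L_0\subset\mathbb C$. Then some homomorphism $A\to B$, with $B\in V(\mathbb C)$, has multiplier*
$$m\ll_{g,V}([L_0:\mathbb Q]h_A)^{4\kappa}.$$

*Proof.* At the cost of a bounded factor in the degree, assume that $L_0$ contains the number field $k\cap\overline{\mathbb Q}$. Then every element of $\mathrm{Gal}(\overline{\mathbb Q}/L_0)$ extends to an automorphism of $\mathbb C$ fixing $k$.

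Choose $B\in V(\mathbb C)$ with an abelian subvariety $A'$ isogenous to $A$. Let $f$ generate $\mathrm{Hom}(A,A')\cong\mathbb Z$, let $G$ be its kernel, and put $e=|G|$. Then $e$ is the least degree of an isogeny $A\to A'$. Let $m$ be the multiplier of $f:A\to B$.

The lattice $\Lambda=H_1(A',\mathbb Z)$ is saturated in $H_1(B,\mathbb Z)$. Modulo any prime it has dimension $2g>n$, so it is not isotropic. Thus the values of $E$ on $\Lambda$ have greatest common divisor $1$. But $e\Lambda\subset fH_1(A,\mathbb Z)$, and $E$ is divisible by $m$ on the latter lattice. Therefore
$$m\mid e^2.\tag{3}$$

Let $L$ be the field of definition of $G$ over $L_0$. Conjugating $f$ over $kL_0$ shows that each $A/G^\sigma$ is the image of a homomorphism of multiplier $m$ from $A$ to a member of $V$. Distinct conjugates of $G$ give non-isomorphic quotients, since two isogenies from $A$ with the same target and degree agree up to sign. Proposition 5 gives $[L:L_0]\ll m^\varepsilon$.

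Now apply (I) to $A$ and $A/G$ over $L$. With (3), this yields
$$m\le e^2\ll([L_0:\mathbb Q]\,h_A\,m^\varepsilon)^{2\kappa}.$$
Take $\varepsilon=1/(4\kappa)$. ∎

*Proof of Theorem 1.* Choose a dense open set $\Omega\subset\mathbb P^d_{\mathbb Q}$ such that the level-three cover of $\phi^{-1}(\Omega)$ is finite étale over $\Omega$. The complement of $\Omega$ has $O(T^d)$ rational points of height at most $T$, and the fibres of $\phi$ have bounded size. So $|S(T)|\gg T^{d+1}$, and we may restrict to points above $\Omega$. The universal family gives each such $A\in S(T)$ a model over a number field of bounded degree. Faltings' comparison of heights [F, §3] gives $h_A\ll\log T$.

*Points that are not Hodge generic.* Fix a prime $\ell$, and push the $\ell$-adic Tate module of the universal family forward to $\Omega$. By Hilbert irreducibility for $\ell$-adic representations [S, §10.6], the Galois image at $t\in\Omega(\mathbb Q)$ is the whole image of $\pi_1(\Omega)$, for $t$ outside a thin set.

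For $A$ above such a $t$, the Galois image is therefore open in $\mathrm{GSp}_{2g}(\mathbb Z_\ell)$. An open subgroup of that image lies in the Mumford–Tate group [D2], so $A$ is Hodge generic. A thin subset of $\mathbb P^d(\mathbb Q)$ has $O(T^{d+1/2}\log T)$ points of height at most $T$ [S, §13.1].

*Hodge generic $V$-quotients.* For a real matrix $f$, put
$$Q_f=\{v\in\mathbb R^{d+1}\setminus\{0\}:[v]=\phi(B_x)\text{ for some }(x,f,\tau)\in\mathcal X\}.$$
These sets form a definable family. Let $A$ be one of the remaining $V$-quotients. By Proposition 6 and Lemma 4, $\phi(A)$ is represented by an integer point of size at most $T$ in some $Q_f$, where $f$ is integral of rank $2g$ with entries $O((\log T)^{4\kappa})$. There are $(\log T)^{O(1)}$ such matrices.

For each of them, $(*)$ implies that no point of $Q_f$ has coordinates algebraically independent over $k$. So $Q_f$ has empty interior, and it is a union of a bounded number of non-open cells. Each non-open cell projects injectively to a coordinate hyperplane, and hence has $O(T^d)$ integer points of size at most $T$. The total is $O(T^d(\log T)^{O(1)})$. ∎

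## 6. Jacobians

**Corollary 7.** *Put $n_0=2g-1$ if $g\ge5$, and $n_0=6$ if $g=4$. Only $O(T^{d+1/2}\log T)$ members of $S(T)$ are quotients of the Jacobian of a curve of genus at most $n_0$.*

*Proof.* Pirola [Pi] proved that every curve on a very general complex abelian variety of dimension $g\ge4$ has geometric genus greater than $g(g-1)/2$. Since $g(g-1)/2\ge n_0$, the Torelli locus in $\mathcal A_n$ satisfies $(*)$ for $g\le n\le n_0$. Apply Theorem 1 for each such $n$. ∎

**Remark.** As stated, [T2, Theorem 1] also includes dimension $4$ and genus $7$. That case is false. The Prym map for double covers of genus-three curves branched at four points is dominant onto the moduli space of abelian fourfolds with polarization of type $(1,2,2,2)$ [BCV, NR]. The covering curves have genus $7$, and every isogeny class is dense in that moduli space. Hence every abelian fourfold over $\overline{\mathbb Q}$ is isogenous to such a Prym variety, and so is a quotient of a Jacobian of dimension $7$. The general theorem is unaffected, since $(*)$ fails in this case.

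## References

[A] Y. André, *Mumford–Tate groups of mixed Hodge structures and the theorem of the fixed part*, Compositio Math. 82 (1992).

[B] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[BCFN] D. Blázquez-Sanz, G. Casale, J. Freitag, J. Nagloo, *A differential approach to Ax–Schanuel, I*, arXiv:2102.03384.

[BCV] F. Bardelli, C. Ciliberto, A. Verra, *Curves of minimal genus on a general abelian variety*, Compositio Math. 96 (1995).

[BKU] G. Baldi, B. Klingler, E. Ullmo, *On the distribution of the Hodge locus*, Invent. Math. 235 (2024).

[CO] C.-L. Chai, F. Oort, *Abelian varieties isogenous to a Jacobian*, Ann. of Math. 176 (2012).

[D1] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).

[D2] P. Deligne, *Hodge cycles on abelian varieties*, in Lecture Notes in Math. 900, Springer, 1982.

[DM] L. van den Dries, C. Miller, *On the real exponential field with restricted analytic functions*, Israel J. Math. 85 (1994).

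[F] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983).

[GR] É. Gaudron, G. Rémond, *Polarisations et isogénies*, Duke Math. J. 163 (2014).

[KO] N. Katz, T. Oda, *On the differentiation of De Rham cohomology classes with respect to parameters*, J. Math. Kyoto Univ. 8 (1968).

[MPT] N. Mok, J. Pila, J. Tsimerman, *Ax–Schanuel for Shimura varieties*, Ann. of Math. 189 (2019).

[MW] D. Masser, G. Wüstholz, *Factorization estimates for abelian varieties*, Publ. Math. IHÉS 81 (1995).

[MZ] D. Masser, U. Zannier, *Abelian varieties isogenous to no Jacobian*, Ann. of Math. 191 (2020).

[NR] D. S. Nagaraj, S. Ramanan, *Polarisations of type $(1,2,\dots,2)$ on abelian varieties*, Duke Math. J. 80 (1995).

[O] M. Orr, *Height bounds and the Siegel property*, Algebra Number Theory 12 (2018).

[P] J. Pila, *O-minimality and the André–Oort conjecture for $\mathbb C^n$*, Ann. of Math. 173 (2011).

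[Pi] G. P. Pirola, *Abel–Jacobi invariant and curves on generic abelian varieties*, in Abelian Varieties (Egloffstein, 1993), de Gruyter, 1995.

[PS] Y. Peterzil, S. Starchenko, *Definability of restricted theta functions and families of abelian varieties*, Duke Math. J. 162 (2013).

[PW] J. Pila, A. Wilkie, *The rational points of a definable set*, Duke Math. J. 133 (2006).

[S] J.-P. Serre, *Lectures on the Mordell–Weil Theorem*, Vieweg, 1989.

[T1] J. Tsimerman, *The existence of an abelian variety over $\overline{\mathbb Q}$ isogenous to no Jacobian*, Ann. of Math. 176 (2012).

[T2] J. Tsimerman, *Abelian varieties are not quotients of low-dimension Jacobians*, arXiv:2302.05860.

[Z] D. Zywina, *Families of abelian varieties and large Galois images*, Int. Math. Res. Not. (2023).
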